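\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Eig}{\mathrm{Eig}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{\,d\,}}
\DeclareMathOperator{\Cov}{Cov}

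\begin{document}

\title[Fourier CLTs without completely positive entropy]{Fourier Central Limit Theorems for Stationary Random Measures without Completely Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conditional Fourier central limit theorem for every stationary
random measure on $\bR^d$ with local second moments. At almost every frequency,
the windowed Fourier transforms, centered on the Pinsker factor, are
asymptotically Gaussian given that factor. For ergodic actions this reduces the
unconditional theorem to the Pinsker factor, and proves it whenever that factor
has singular spectrum. Bj\"orklund had treated free actions with trivial Pinsker
factor. One conull set of frequencies serves all compactly supported windows in
$H^{d/2}$, and this exponent is optimal. For a fixed window the critical
exponent is $1/2$, and every convex body is allowed. We also construct two
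zero-entropy actions, both mixing of all orders with absolutely continuous
spectrum. Every random measure on the first satisfies the Fourier central limit
theorem, and no nontrivial random measure on the second does. The second action
answers Bj\"orklund's question on cross-sections in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bR^d\curvearrowright(X,\mathcal F,\mu)$ be a probability-preserving Borel
action on a standard probability space, and put $\tau_tF(x):=F(t.x)$. By a
\emph{random measure on $X$} we mean a Borel map $\omega$ from $X$ to the
positive Radon measures on $\bR^d$ such that
\[
  \tau_t\,\omega(f)=\omega\bigl(f(\cdot-t)\bigr),\qquad
  \E|\omega(f)|^2<\infty,\qquad f\in C_c(\bR^d),\ t\in\bR^d.
\]
Every stationary random measure with local second moments arises in this way.
Let $\rho$ be the intensity of $\omega$, let $\lambda_d$ be Lebesgue measure,
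and put $M:=\omega-\rho\lambda_d$. The \emph{Bartlett spectrum} is the measure
$\sigma$ for which $\E|M(f)|^2=\int|\hat f|^2\,d\sigma$. We denote the density
of its absolutely continuous part by $s$.

Write $H^\alpha_c$ for the compactly supported complex functions in the Sobolev
space $H^\alpha(\bR^d)$, and $\chi_\xi(x):=e^{2\pi i\langle x,\xi\rangle}$. The
empirical Fourier transform with window $h\in L^2_c:=H^0_c$ is
\[
  Z_R(\xi;h):=R^{-d/2}M\bigl(h(\cdot/R)\chi_\xi\bigr),\qquad R\geq1.
\]
We say that $\omega$ satisfies the \emph{Fourier CLT at $\xi$} if, as
$R\to\infty$,
\begin{equation}\label{eq:clt}
  Z_R(\xi;h)\dto\CN\bigl(0,s(\xi)\|h\|_2^2\bigr)
  \qquad\text{for every }h\in C_c^\infty.
\end{equation}
Here $\CN(0,v)$ is the circularly symmetric complex Gaussian law with second
absolute moment $v$. By linearity in $h$, \eqref{eq:clt} includes joint
convergence for several windows.

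Bj\"orklund \cite[Theorem~A]{Bjo26a} proved \eqref{eq:clt} at almost every $\xi$
when the action is essentially free and has completely positive entropy (CPE).
He extended it to ball windows, and used it in \cite{Bjo26b} to test for
hyperuniformity. The CPE hypothesis excludes every process with a Bragg peak,
such as a lattice with small independent perturbations. Several matters are left
aside in \cite{Bjo26a}: the necessity of the two hypotheses, the best class of
windows, the best nonresonance conditions for several frequencies, and the
existence of a point-process counterexample. These are the subject of this
paper.

The almost-everywhere theory comes from discrete time. Peligrad and Wu
\cite{PW10} treated regular stationary sequences, Cohen and Conze \cite{CC13}
treated $K$-systems, including $\bZ^d$-actions, and Peligrad and Zhang
\cite{PZ19} treated fields with a commuting filtration. For sequences,
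\cite[Remarks~2.2 and~2.3]{PW10} observe that one may center at the remote past
and that the resulting CLT is conditional. These remarks are the closest
precedent for the form of Theorem~\ref{thm:A}. At prescribed frequencies, Fourier
CLTs are known under cumulant assumptions \cite{Bri82,KLH26}. For CLTs for
linear statistics of perturbed and decorated lattices, see \cite{Mas26,FL26}.

\subsection{Main results}

Let $\Pi$ be the Pinsker $\sigma$-algebra of the $\bZ^d$-subaction. All
translations commute with this subaction and therefore preserve $\Pi$. Under the
hypotheses of \cite{Bjo26a}, $\Pi$ is trivial \cite[Theorem~1.3]{DG12}. At the
other extreme, \emph{zero entropy} means $\Pi=\mathcal F$. Put
\[
  M^\Pi(f):=\E[M(f)\mid\Pi],\qquad M^\perp:=M-M^\Pi.
\]
This gives decompositions $Z_R=Z_R^\Pi+Z_R^\perp$,
$\sigma=\sigma^\Pi+\sigma^\perp$ and $s=s^\Pi+s^\perp$. Let $\Eig\subset\bR^d$ be
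the set of eigenvalues of the action; it is countable and symmetric. Convergence
\emph{conditionally on $\Pi$} means $L^1$-convergence of the conditional
characteristic functions. Our first theorem assumes nothing about the action,
not even ergodicity.

\begin{maintheorem}[Conditional Fourier CLT]\label{thm:A}
Let $\omega$ be a random measure on $X$. Then $\sigma^\perp\ll\lambda_d$, and
there are a symmetric conull set $E\subset\bR^d$ and integrable $\Pi$-measurable
functions $\Sigma(\xi,\zeta)$, $\xi,\zeta\in E$, with the following properties.
\begin{enumerate}
\item For all $\xi_1,\dots,\xi_m\in E$ and all $h_1,\dots,h_m\in H^{d/2}_c$, the
vector $(Z_R^\perp(\xi_a;h_a))_a$ converges conditionally on $\Pi$ to a
conditionally centered complex Gaussian vector $(G_a)_a$ with
\[
  \E[G_a\overline{G_b}\mid\Pi]=\Sigma(\xi_a,\xi_b)\int h_a\overline{h_b},
  \qquad
  \E[G_aG_b\mid\Pi]=\Sigma(\xi_a,-\xi_b)\int h_ah_b.
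\]
\item One has $\Sigma(\xi,-\xi)=0$, and $\Sigma(\xi,\zeta)=0$ unless
$\xi-\zeta\in\Eig$. The function $\Sigma(\xi,\xi)$ is translation invariant and
has mean $s^\perp(\xi)$.
\item $\E|Z_R^\Pi(\xi;h)|^2\to s^\Pi(\xi)\|h\|_2^2$ for $\xi\in E$ and
$h\in H_c^{d/2}$.
\end{enumerate}
\end{maintheorem}

\begin{corollary}[Reduction to the Pinsker factor]\label{cor:ergodic}
Suppose that the action is ergodic.
\begin{enumerate}
\item At each $\xi\in E$, the Fourier CLT holds for $\omega$ if and only if it
holds for the zero-entropy random measure $\E[\omega\mid\Pi]$.
\item The limit \eqref{eq:clt} holds conditionally on $\Pi$ at almost every
frequency if and only if $\sigma^\Pi$ is singular. In that case it holds for all
$\xi\in E$ and $h\in H^{d/2}_c$. Moreover, the transforms at
$\xi_1,\dots,\xi_q\in E$ converge jointly to independent limits whenever
$\xi_a\pm\xi_b\notin\Eig$ for $a\neq b$.
\end{enumerate}
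\end{corollary}

If $\Pi$ is trivial, then $\sigma^\Pi=0$ and $\Eig=\{0\}$. We then recover
\cite[Theorem~A]{Bjo26a} for a larger class of windows. The congruence conditions
of \cite[Corollary~5.5]{Bjo26a} are replaced by $\xi_a\neq\pm\xi_b$, which cannot
be weakened because $Z_R(-\xi;\bar h)=\overline{Z_R(\xi;h)}$.

For an example outside the CPE class, take
$\omega=\sum_{k\in\bZ^d}\delta_{k+U+Y_k}$. Here $U$ is uniform on $[0,1)^d$ and
$(Y_k)$ is any bounded stationary CPE field independent of $U$, with no mixing
rate. The lattice fixes $U$ and shifts $Y$. Hence $\Pi$ is generated by $U$, the
measure $\sigma^\Pi$ is atomic, and Corollary~\ref{cor:ergodic}(ii) applies.

Rougher windows are possible if the exceptional set may depend on the window. The
next theorem finds the critical Sobolev exponent for both formulations.

\begin{maintheorem}[Critical regularity of the window]\label{thm:B}
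\leavevmode
\begin{enumerate}
\item Fix finitely many windows, each of which belongs to $H_c^\alpha$ for some
$\alpha>1/2$ or is the indicator of a convex body. Then Theorem~\ref{thm:A} holds
for these windows after a null set is removed from $E$.
\item In every dimension there is an essentially free CPE point process with
local second moments and the following two properties. For each $\xi\neq0$ there
is $h\in\bigcap_{\alpha<d/2}H^\alpha_c$ such that $Z_R(\xi;h)$ is not tight as
$R\to\infty$. There is also a single $h\in\bigcap_{\alpha<1/2}H^\alpha_c$ for
which tightness fails at every $\xi\neq0$.
\end{enumerate}
\end{maintheorem}

Thus a conull set common to all windows in $H_c^\alpha$ exists for every CPE
process exactly when $\alpha\geq d/2$. For a fixed window and $d\geq2$ we do not
decide the endpoint $\alpha=1/2$; Lemma~\ref{lem:sobolev} misses it by one
logarithm.

\begin{corollary}[Scattering in a convex window]\label{cor:scattering}
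Let the action be ergodic, let $\omega$ be a point process with $\rho>0$ and
$\sigma^\Pi$ singular, and let $W$ be a convex body. For almost every $\xi$,
\[
  \omega(RW)^{-1/2}\sum_{x\in\omega\cap RW}\chi_\xi(x)
  \dto\CN\bigl(0,s(\xi)/\rho\bigr),
\]
with the value $0$ assigned to an empty window. The squared modulus therefore has
an exponential limit with mean $s(\xi)/\rho$.
\end{corollary}

Corollary~\ref{cor:ergodic} leaves the case of a zero-entropy factor with an
absolutely continuous spectral component. Two clean statements suggest
themselves. The first is that such a component always obstructs the Fourier CLT
for some random measure. The second is that mixing of all orders removes the
obstruction; the Rudin--Shapiro example of \cite[Theorem~B]{Bjo26a} is not even
weakly mixing. Both statements are false.

\begin{maintheorem}[Two zero-entropy actions]\label{thm:C}
For every $d\geq1$ there are essentially free $\bR^d$-actions $X_1$ and $X_2$,
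both of zero entropy, mixing of all orders and with absolutely continuous
spectrum on $L^2_0$, such that the following holds.
\begin{enumerate}
\item Every random measure on $X_1$ satisfies the Fourier CLT at almost every
frequency.
\item There are $R_n,R_n'\to\infty$ such that, for every random measure on $X_2$,
almost every $\xi$ and all $h\in C_c^\infty$,
\[
  Z_{R_n}(\xi;h)\dto0,\qquad
  Z_{R_n'}(\xi;h)\dto\CN\bigl(0,s(\xi)\|h\|_2^2\bigr).
\]
\end{enumerate}
The action $X_2$ is the translation action of a hard-core point process.
\end{maintheorem}

\subsection{Cross-sections and the realization question}

In \cite[Section~1.2]{Bjo26a} it is asked whether each essentially free ergodic
flow has a separated cross-section whose return times satisfy a Fourier CLT at
almost every frequency. The answer is no, even if the cross-section need not
generate and degenerate limits are allowed.

\begin{corollary}
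Let $d=1$. For every separated cross-section of $X_2$ there is a set of
frequencies of positive measure on which the transforms $Z_R(\xi;h)$ of the
return-time process have no limit in distribution, for any nonzero
$h\in C_c^\infty$.
\end{corollary}

Indeed, the return-time process is a random measure on $X_2$ and is not a
multiple of $\lambda_1$. Its Bartlett spectrum is thus nonzero and absolutely
continuous, and Theorem~\ref{thm:C}(ii) gives two different subsequential limits
almost everywhere on $\{s>0\}$.

We do not claim that these point processes have bounded Bartlett density. For
that property, take the Cox process directed by the random measure of
\cite[Theorem~B]{Bjo26a}. It lives on the product of a zero-entropy flow and a
Poisson flow, so $\E[\omega\mid\Pi]$ is the directing measure. Its density
$\rho+s^\Pi$ is bounded, continuous and positive, and by
Corollary~\ref{cor:ergodic}(i) the Fourier CLT fails at almost every frequency.

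\subsection{From the Pinsker factor to the Fourier CLT}

Section~\ref{sec:clt} follows the martingale method of \cite{PW10,CC13,Bjo26a}.
In place of the unit-cell encoding of \cite{Bjo26a}, we sample one band-limited
statistic along $\bZ^d$, so that no aliasing occurs. The full $\bR^d$-action then
shows that the limiting covariances are eigenfunctions.
Section~\ref{sec:windows} proves Theorem~\ref{thm:B} by means of a maximal
inequality. Section~\ref{sec:zero} proves Theorem~\ref{thm:C}. The key to $X_2$
is that repeating a large block with a \emph{random real} period hardly changes
correlations or spectral measures, although it makes every sample periodic.

\section{Preliminaries}

\subsection{Fields and their spectra}

We use $\hat f(u)=\int f\chi_{-u}\,d\lambda_d$, write $\mathcal S$ for the
Schwartz space, $B_r(\xi)$ for balls with $B_r=B_r(0)$, and $\|\nu\|$ for total
variation. If $h\in L^2_c$ and $\psi\in C_c^\infty$ equals $1$ on its support,
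then $\hat h=\hat h*\hat\psi$. By Cauchy--Schwarz, every positive measure $\nu$
satisfies
\begin{equation}\label{eq:local}
  \int|\hat h|^2\,d\nu\leq C_\psi\int|\hat h(v)|^2
  \int(1+|u-v|)^{-d-1}\,d\nu(u)\,dv.
\end{equation}

A \emph{field} is a linear map $\Phi:\mathcal S+L^2_c\to L^2_0(X)$ with
$\tau_t\Phi(f)=\Phi(f(\cdot-t))$ and
$\|\Phi(f)\|_2^2=\int|\hat f|^2\,d\sigma_\Phi$ for a translation-bounded measure
$\sigma_\Phi$. We define $s_\Phi$ and $Z_R^\Phi$ as we did for $M$. Then
\[
  \|Z_R^\Phi(\xi;h)\|_2^2=Q_R^{\sigma_\Phi}(\xi;h),\qquad\text{where}\quad
  Q_R^\nu(\xi;h):=R^d\int\bigl|\hat h(R(u-\xi))\bigr|^2\,d\nu(u).
\]

The centered measure $M$ is a field. On $\mathcal S$ this is
\cite[Proposition~2.1]{Bjo26a}. If $f_n\in C_c^\infty$ tend to $f$ in $L^2$ with
supports in a fixed ball, then $\hat f_n\to\hat f$ in $L^2(\sigma)$ by
\eqref{eq:local}, and $\E|M(f_n-f)|\leq2\rho\|f_n-f\|_1\to0$. This gives the
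extension to $L^2_c$. Since $\E[\,\cdot\mid\Pi]$ is an orthogonal projection
commuting with translations, the Bochner--Schwartz theorem shows that $M^\Pi$ and
$M^\perp$ are fields whose spectra add up to $\sigma$.

Each $F\in L^2(X)$ defines the field $f\mapsto\int f(t)\tau_t(F-\E F)\,dt$, for
which we write $\sigma_F$, $s_F$ and $Z_R^F$. Here $\sigma_F$ is the spectral
measure, $\Cov(\tau_tF,F)=\int\chi_{-u}(t)\,d\sigma_F(u)$. One has
$\sigma_{\Phi(f)}=|\hat f|^2\sigma_\Phi$, and the spectral theorem gives
\begin{equation}\label{eq:tv}
  \|\sigma_F-\sigma_G\|\leq\|F-G\|_2\bigl(\|F\|_2+\|G\|_2\bigr).
\end{equation}

\subsection{Lebesgue points}

Let $\nu\geq0$ be translation bounded, with absolutely continuous part
$s_\nu\lambda_d$. Call $\xi$ a \emph{Lebesgue point} of $\nu$ if
$|\nu-s_\nu(\xi)\lambda_d|(B_r(\xi))=o(r^d)$ as $r\to0$. Almost every point has
this property. If $\nu$ is singular, it forces $s_\nu(\xi)=0$.

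\begin{lemma}\label{lem:lebesgue}
If $\xi$ is a Lebesgue point of $\nu$, then
$Q_R^\nu(\xi;h)\to s_\nu(\xi)\|h\|_2^2$ for every $h\in H_c^{d/2}$.
\end{lemma}

\begin{proof}
Let $\nu_R$ be the image of $R^d|\nu-s_\nu(\xi)\lambda_d|$ under
$u\mapsto R(u-\xi)$. It suffices to show $\int|\hat h|^2\,d\nu_R\to0$. The
hypothesis and translation boundedness give $\nu_R(B_r)\leq Cr^d$ for all $r$ and
$R$, and $\nu_R(B_r)\to0$ for fixed $r$. The inner integral in \eqref{eq:local}
for $\nu_R$ is at most $C\sum_{j\geq0}2^{-j(d+1)}\nu_R(B_{|v|+2^j})$. This is
bounded by $C(1+|v|)^d$ and tends to $0$ for each $v$. Dominated convergence
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\xi$ be a Lebesgue point of $\sigma_\Phi$ and let $h\in C_c^\infty$. For each
$t\in\bR^d$,
\[
  \bigl\|\tau_tZ_R^\Phi(\xi;h)-\chi_{-\xi}(t)Z_R^\Phi(\xi;h)\bigr\|_2\to0.
\]
If $\xi\neq0$, then also
$\E(\Re Z_R^\Phi(\xi;h))^2\to s_\Phi(\xi)\|h\|_2^2/2$.
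\end{lemma}

\begin{proof}
Since $|\chi_{-u}(t)-\chi_{-\xi}(t)|\leq2\pi|\langle t,u-\xi\rangle|$, the squared
norm is at most $R^{-2}Q_R^{\sigma_\Phi}(\xi;\langle t,\nabla h\rangle)=O(R^{-2})$.
Invariance of $\mu$ now gives $(1-\chi_{-2\xi}(t))\E(Z_R^\Phi)^2\to0$ for every
$t$. Thus $\E(Z_R^\Phi)^2\to0$ if $\xi\neq0$, and the last claim follows from
Lemma~\ref{lem:lebesgue}.
\end{proof}

\subsection{Perfect \texorpdfstring{$\sigma$}{sigma}-algebras and martingale differences}

We use the theory of perfect $\sigma$-algebras \cite{RS61,Kam91} in the form
recorded in \cite[Theorem~3.1 and Proposition~3.2]{Bjo26a}, which applies to every
probability-preserving $\bZ^d$-action.

\begin{theorem}[Rohlin--Sinai--Kami\'nski]\label{thm:rsk}
There are $\sigma$-algebras $\mathcal A_k\supset\Pi$, $k\in\bZ^d$, increasing in
the lexicographic order, such that $L^2(\mathcal A_k)=\tau_kL^2(\mathcal A_0)$ and
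\[
  L^2(X)\ominus L^2(\Pi)=\bigoplus_{k\in\bZ^d}\tau_kK_0,\qquad
  K_0:=L^2(\mathcal A_0)\ominus L^2(\mathcal A_{-e_d}).
\]
\end{theorem}

The lattice acts on this space as a multiple of its regular representation. Hence
all lattice eigenfunctions are $\Pi$-measurable. Also, if $F\perp L^2(\Pi)$, the
image of $\sigma_F$ in $\bT^d=\bR^d/\bZ^d$ is absolutely continuous, and therefore
so is $\sigma_F$. Taking $F=M^\perp(f)$ with $\hat f$ nowhere zero gives
$\sigma^\perp\ll\lambda_d$.

We also need the following case of \cite[Theorem~2.3]{McL74}; for $v=0$ it is
immediate.

\begin{lemma}[McLeish]\label{lem:mcleish}
Let $(X_{n,k})_k$ be finite rows of real martingale differences. If
$\E\max_kX_{n,k}^2\to0$ and $\sum_kX_{n,k}^2$ converges in $L^1$ to a constant
$v$, then $\sum_kX_{n,k}\dto N(0,v)$.
\end{lemma}

\section{A conditional Fourier central limit theorem}\label{sec:clt}

\subsection{Martingale approximation}

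For $F\in L^2(X)$ and $h\in C_c^\infty$, put
\[
  V_R(F;\xi,h):=R^{-d/2}\sum_{k\in\bZ^d}h(k/R)\chi_\xi(k)\,\tau_kF.
\]

\begin{proposition}\label{prop:martingale}
For almost every $\xi$ there is $D_\xi\in K_0$ such that
\[
  \|Z_R^\perp(\xi;h)-V_R(D_\xi;\xi,h)\|_2\to0
  \qquad\text{for every }h\in C_c^\infty.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\xi$ in an open ball $B$ of radius $1/8$. Choose
$\varphi\in\mathcal S$ such that $\hat\varphi=1$ on $B$ and $\hat\varphi$ is
supported in the concentric ball of radius $1/4$. Put $F:=M^\perp(\varphi)$. By
Poisson summation,
\begin{equation}\label{eq:poisson}
  A_R(u):=R^{-d/2}\sum_kh(k/R)\chi_{-u}(k)
  =R^{d/2}\sum_{n\in\bZ^d}\hat h(R(u+n)).
\end{equation}
Thus $V_R(F;\xi,h)-Z_R^\perp(\xi;h)=M^\perp(f_R)$, where
\[
  \hat f_R(u)=(\hat\varphi(u)-1)R^{d/2}\hat h(R(u-\xi))
  +\hat\varphi(u)R^{d/2}\sum_{n\neq0}\hat h(R(u-\xi+n)).
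\]
The first term vanishes near $\xi$. On the support of the second,
$|u-\xi+n|\geq|n|/2$. Hence $\hat f_R(u)=O(R^{-1}(1+|u|)^{-d})$, and
$\|M^\perp(f_R)\|_2\to0$ by translation boundedness.

It remains to replace $F$ by an element of $K_0$, which we do as in
\cite[Proposition~4.3]{Bjo26a}. Theorem~\ref{thm:rsk} identifies
$L^2(X)\ominus L^2(\Pi)$ with $L^2(\bT^d;K_0)$. Under this identification $K_0$
consists of the constant functions and $\tau_k$ is multiplication by
$\theta\mapsto\chi_{-\theta}(k)$. Let $\Gamma$ represent $F$, and put
$D_\xi:=\Gamma(\xi)$. Then
\[
  \|V_R(F-D_\xi;\xi,h)\|_2^2
  =\int_{[-1/2,1/2]^d}|A_R(u)|^2\,\|\Gamma(\xi+u)-\Gamma(\xi)\|^2\,du.
\]
On this cube \eqref{eq:poisson} gives $|A_R(u)|^2\leq C_hR^d(1+R|u|)^{-d-1}$.
Summing over dyadic annuli, we see that the integral tends to zero whenever
$\int_{B_r}\|\Gamma(\xi+u)-\Gamma(\xi)\|^2\,du=o(r^d)$. This condition holds for
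almost every $\xi$ and does not involve $h$.
\end{proof}

The vector $D_\xi$ is unique, because $\|V_R(D;\xi,h)\|_2\to\|h\|_2\|D\|_2$ for
$D\in K_0$. Taking complex conjugates shows that $D_{-\xi}$ exists whenever
$D_\xi$ does, and that $D_{-\xi}=\overline{D_\xi}$.

Let $E$ be the set of $\xi$ such that $D_\xi$ exists, $2\xi\notin\Eig$, and
$\pm\xi$ are Lebesgue points of both $\sigma^\Pi$ and $\sigma^\perp$. This set is
symmetric and conull.

\subsection{The limiting covariance}

For $q\in L^1(X)$, $w\in C_c^\infty$ and $\beta\in\bR^d$, we have
\begin{equation}\label{eq:ergodic}
  R^{-d}\sum_kw(k/R)\chi_\beta(k)\,\tau_kq\longrightarrow
  \Bigl(\int w\Bigr)P_\beta q\qquad\text{in }L^1,
\end{equation}
where $P_\beta q$ is $\Pi$-measurable and does not depend on $w$. To see this, note
that the multipliers $R^{-d}\sum_kw(k/R)\chi_{-u}(k)$ are uniformly bounded and
tend to $(\int w)\ind_{\bZ^d}(u)$ by \eqref{eq:poisson}. For $q\in L^2$, the
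spectral theorem gives \eqref{eq:ergodic} with $P_\beta$ the projection onto a
lattice eigenspace. The averages are uniformly bounded on $L^1$, so the general
case follows by density. Define
\[
  \Sigma(\xi,\zeta):=P_{\xi-\zeta}\bigl(D_\xi\overline{D_\zeta}\bigr),
  \qquad\xi,\zeta\in E.
\]

\begin{lemma}\label{lem:covariance}
For $\xi,\zeta\in E$ and $h,g\in C_c^\infty$,
\begin{equation}\label{eq:covariance}
  \E\bigl[Z_R^\perp(\xi;h)\overline{Z_R^\perp(\zeta;g)}\mid\Pi\bigr]
  \longrightarrow\Sigma(\xi,\zeta)\int h\bar g\qquad\text{in }L^1.
\end{equation}
Moreover, $\tau_t\Sigma(\xi,\zeta)=\chi_{\zeta-\xi}(t)\Sigma(\xi,\zeta)$ for every
$t\in\bR^d$.
\end{lemma}

\begin{proof}
Replace both transforms by their martingale approximations. Since
$\Pi\subset\mathcal A_k$ for all $k$, the off-diagonal terms of the product have
conditional expectation zero. The diagonal converges by \eqref{eq:ergodic}. For the
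last assertion, take $g=h\neq0$, apply $\tau_t$ to \eqref{eq:covariance}, and use
Lemma~\ref{lem:phase}.
\end{proof}

\subsection{The Gaussian limit}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (iii) is Lemma~\ref{lem:lebesgue}. If $\Sigma=\Sigma(\xi,\zeta)$ is nonzero,
then $\Sigma/(1+|\Sigma|)$ is a nonzero bounded eigenfunction by
Lemma~\ref{lem:covariance}, so $\xi-\zeta\in\Eig$. In particular
$\Sigma(\xi,-\xi)=0$. The same lemma shows that $\Sigma(\xi,\xi)$ is invariant, and
Lemma~\ref{lem:lebesgue} identifies its mean. This proves (ii).

For (i), suppose first that the windows are smooth. Recall that
$\overline{Z_R^\perp(\xi;h)}=Z_R^\perp(-\xi;\bar h)$. After rescaling the windows
and enlarging the list, any real linear functional of our vector therefore takes
the form $S_R=\sum_aZ_R^\perp(\xi_a;h_a)$, with the list closed under
$(\xi,h)\mapsto(-\xi,\bar h)$. We must show that
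\begin{equation}\label{eq:charfn}
  \E[e^{iS_R}\mid\Pi]\to e^{-v/2}\quad\text{in }L^1,\qquad
  v:=\sum_{a,b}\Sigma(\xi_a,\xi_b)\int h_a\overline{h_b}.
\end{equation}
By Proposition~\ref{prop:martingale} we may replace $S_R$ by $\sum_kX_{R,k}$, where
\[
  X_{R,k}:=R^{-d/2}\sum_ah_a(k/R)\chi_{\xi_a}(k)\,\tau_kD_{\xi_a}.
\]
These are real martingale differences in lexicographic order, and $O(R^d)$ of them
are nonzero. Expanding $X_{R,k}\overline{X_{R,k}}$ and using \eqref{eq:ergodic}
gives $\sum_kX_{R,k}^2\to v$ in $L^1$. With $q:=\sum_a|D_{\xi_a}|^2$ we have, for
every $L>0$,
\[
  \E\max_kX_{R,k}^2\leq CLR^{-d}+C\,\E[q\ind_{\{q>L\}}].
\]
Hence $\E\max_kX_{R,k}^2\to0$.

Any sequence of scales tending to infinity has a subsequence along which
$\E[\max_kX_{R,k}^2\mid\Pi]$ and $\E[|\sum_kX_{R,k}^2-v|\mid\Pi]$ tend to zero almost
surely. Disintegrate $\mu$ over $\Pi$. If $\Psi$ is a bounded Borel function of the
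terms preceding $X_{R,k}$, then $\E[X_{R,k}\Psi\mid\Pi]=0$. Countably many of these
identities show that, under almost every conditional measure, all rows of the
subsequence are martingale differences for their natural filtrations. Under such a
measure $v$ is constant, so Lemma~\ref{lem:mcleish} applies. We obtain
\eqref{eq:charfn} almost surely along the subsequence, and hence in $L^1$ as
$R\to\infty$.

Finally, suppose that each $h_a$ is an $L^2$-limit of functions $g\in C_c^\infty$
satisfying
\begin{equation}\label{eq:approx}
  \lim_{R\to\infty}\|Z_R^\perp(\xi_a;h_a-g)\|_2^2
  =s^\perp(\xi_a)\|h_a-g\|_2^2.
\end{equation}
The nonnegative function $v\in L^1(X)$ depends continuously on the windows in $L^2$.
So \eqref{eq:charfn} passes from the smooth windows to the $h_a$. By
Lemma~\ref{lem:lebesgue}, \eqref{eq:approx} holds whenever $h_a\in H_c^{d/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ergodic}]
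Ergodicity gives $\Sigma(\xi,\xi)=s^\perp(\xi)$. Therefore, in $L^1$,
\[
  \E\bigl[e^{i\Re Z_R(\xi;h)}\mid\Pi\bigr]
  =e^{-s^\perp(\xi)\|h\|_2^2/4}\,e^{i\Re Z_R^\Pi(\xi;h)}+o(1).
\]
Taking expectations, for all complex multiples of $h$, proves (i). If
\eqref{eq:clt} holds conditionally at almost every frequency, taking absolute values
gives $s=s^\perp$ almost everywhere, so $\sigma^\Pi$ is singular. Conversely, if
$\sigma^\Pi$ is singular, then $Z_R^\Pi\to0$ in $L^2$ by Theorem~\ref{thm:A}(iii). The
remaining claims follow from parts (i) and (ii) of that theorem.
\end{proof}

\section{Rough windows and scattering statistics}\label{sec:windows}

\subsection{Admissible windows}

For $h\in L^2_c$ put $h^*(u):=\sup_{1\leq t\leq2}|\hat h(tu)|$. We call $h$
\emph{admissible} if
\[
  \int h^*(u)^2\log(2+|u|)\,du<\infty.
\]
The admissible windows form a vector space containing $C_c^\infty$. The next proof
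is a Calder\'on--Zygmund argument of the kind used by Z\'o \cite{Zo76}.

\begin{proposition}\label{prop:admissible}
If $h$ is admissible and $\nu\geq0$ is translation bounded, then
$Q_R^\nu(\xi;h)\to s_\nu(\xi)\|h\|_2^2$ for almost every $\xi$.
\end{proposition}

\begin{proof}
Put $I(r):=\int_{|u|\geq r}h^*(u)^2\,du$, so that $\sum_{k\geq0}I(2^kr)<\infty$ for
every $r>0$. For $2^k\leq R\leq2^{k+1}$ we have
\begin{equation}\label{eq:dyadic}
  Q_R^\nu(\xi;h)\leq2^{(k+1)d}\int h^*(2^k(u-\xi))^2\,d\nu(u).
\end{equation}
If a compact set $K$ has distance $r>0$ from the support of $\nu$, the integral of
the right side over $\xi\in K$ is at most $2^dI(2^kr)\sup_v\nu(v+K)$. This is
summable in $k$. Hence $Q_R^\nu\to0$ almost everywhere off the support of $\nu$.

Next we show that, for finite $\nu$ and $a>0$,
\begin{equation}\label{eq:weak}
  \lambda_d\bigl\{\xi:\sup\nolimits_RQ_R^\nu(\xi;h)>Ca\bigr\}\leq C\|\nu\|/a.
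\end{equation}
Let $P_i$ be the maximal dyadic cubes with $\nu(P_i)>a\lambda_d(P_i)$, and let
$\ell_i$ be their side lengths. The union $O$ of the tripled cubes has measure at
most $3^d\|\nu\|/a$. Let $\nu_k$ be the restriction of $\nu$ to the union of those
$P_i$ with $\ell_i\geq2^{-k}$. The measure $\nu-\nu_k$ gives mass at most $a2^{-kd}$
to each dyadic cube of side $2^{-k}$. By \eqref{eq:local},
$Q_R^{\nu-\nu_k}\leq Ca$ for $2^k\leq R\leq2^{k+1}$. On the other hand,
\eqref{eq:dyadic} gives
\[
  \int_{O^c}\sum_k\sup_{2^k\leq R\leq2^{k+1}}Q_R^{\nu_k}(\xi;h)\,d\xi
  \leq2^d\sum_i\nu(P_i)\sum_{k:\,2^k\ell_i\geq1}I(2^k\ell_i)\leq C\|\nu\|.
\]
Markov's inequality proves \eqref{eq:weak}.

Now fix an open ball $B$ and $\eps>0$. Write $\nu=g\lambda_d+\nu'+\nu''$, where
$g\in C_c$, $\|\nu''\|<\eps$, and $\nu'$ is the restriction of $\nu$ to the union of
$B^c$ and a compact null set. We have $Q_R^{g\lambda_d}\to g\|h\|_2^2$ everywhere, and
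$Q_R^{\nu'}\to0$ almost everywhere on $B$. Thus, almost everywhere on $B$,
\[
  \limsup_R\bigl|Q_R^\nu-s_\nu\|h\|_2^2\bigr|
  \leq\sup_RQ_R^{|\nu''|}+|s_\nu-g|\,\|h\|_2^2.
\]
By \eqref{eq:weak}, the right side tends to zero in measure on $B$ as $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
A window $h\in L^2_c$ is admissible if
$\int|\hat h(u)|^2(1+|u|)\log(2+|u|)\,du<\infty$.
\end{lemma}

\begin{proof}
The inequality $\sup_{[1,2]}|f|^2\leq\int_1^2(|f|^2+2|f||f'|)$ gives
\[
  h^*(u)^2\leq(1+|u|)\int_1^2\bigl(|\hat h|^2+|\nabla\hat h|^2\bigr)(tu)\,dt.
\]
With $\psi$ as in \eqref{eq:local}, we have
$|\nabla\hat h|^2\leq C|\hat h|^2*|\nabla\hat\psi|$. So $\nabla\hat h$ satisfies the
same weighted bound as $\hat h$, and the lemma follows by integration.
\end{proof}

\subsection{Convex bodies}

Maximal estimates for $\widehat{\ind}_W$ under smoothness assumptions go back to
Randol and Svensson \cite{Ran69,Sve71}. Spherical averages at one radius were
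estimated for all convex bodies in \cite{BHI03}. We need a supremum over radii for an
arbitrary convex body, but a crude exponent is enough.

\begin{lemma}\label{lem:convex}
For every convex body $W$ and all $N\geq1$,
\[
  \int_{S^{d-1}}\sup_{N\leq r\leq4N}|\widehat{\ind}_W(r\theta)|^2\,d\theta
  \leq C_WN^{-d-1/9}.
\]
In particular, $\ind_W$ is admissible.
\end{lemma}

\begin{proof}
The case $d=1$ is explicit. Assume that $d\geq2$, that $N$ is large, and that $0$ is
interior to $W$. Put $k:=9d$. Choose a real $\psi\in C_c^\infty((-1,1))$ whose moments
of order less than $k$ vanish and for which $|\hat\psi|\geq1$ on $[1,4]$. Define
\[
  \mathcal Tf(\theta,t):=N\int f(x)\,\psi\bigl(N(t-\langle x,\theta\rangle)\bigr)\,dx.
\]
Its Fourier transform in $t$ is $\hat f(r\theta)\hat\psi(r/N)$. It therefore suffices
to bound $\int\|\mathcal T\ind_W(\theta,\cdot)\|_1^2\,d\theta$. By Plancherel's theorem,
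\begin{equation}\label{eq:radon}
  \iint|\mathcal Tf|^2\,dt\,d\theta
  \leq CN^{1-d}\int|\hat f(u)|^2\min(1,|u|/N)^2\,du.
\end{equation}

We first smooth the body. Let $g$ be the gauge of $W$, let $\phi_\eps$ be an even
nonnegative mollifier at scale $\eps$, and put $g_\eps:=g*\phi_\eps$. Then $g_\eps$ is
convex, $g\leq g_\eps\leq g+C\eps$, and its derivatives of order $j\geq1$ are
$O(\eps^{1-j})$. Let $W_\eps:=\{g_\eps\leq1\}\subset W$. Homogeneity of $g$ gives
$\{g\leq a<g_\eps\}=a(W\setminus W_{\eps/a})$. Thus, for a fixed
$\zeta\in C_c^\infty$ with $\zeta\geq\ind_W$,
\[
  \int_{1/2}^1a^d\lambda_d(W\setminus W_{\eps/a})\,da
  \leq\int(g_\eps-g)\zeta=\int g\,(\zeta*\phi_\eps-\zeta)\leq C\eps^2.
\]
We can therefore choose $\eps\in[N^{-2/3},2N^{-2/3}]$ so that $V:=W_\eps$ satisfies
$\lambda_d(W\setminus V)\leq CN^{-4/3}$. By Cauchy--Schwarz and \eqref{eq:radon}, the
function $\ind_{W\setminus V}$ contributes $O(N^{-d-1/3})$.

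Fix $\theta$. Let $S(t)$ be the $(d-1)$-volume of
$V\cap\{\langle x,\theta\rangle=t\}$, let $[t_-,t_+]$ be its support, and put
$\delta:=N^{-1/9}$. Take $t_0\in[t_-+\delta,t_+-\delta]$. Since $g_\eps(0)\leq1/2$, the
segment from $0$ to a point of $V$ at height $t_+$ or $t_-$ contains a point $z$ with
$\langle z,\theta\rangle=t_0$ and $g_\eps(z)\leq1-c\delta$. For $t$ near $t_0$,
\[
  S(t)=\frac1{d-1}\int_{S^{d-1}\cap\theta^\perp}\varrho(t,e)^{d-1}\,de,
  \qquad g_\eps\bigl(z+(t-t_0)\theta+\varrho(t,e)e\bigr)=1,\quad\varrho>0.
\]
By convexity, $\partial_eg_\eps\geq c'\delta$ at $z+\varrho(t_0,e)e$. Implicit
differentiation and induction on $j$ give
$|\partial_t^j\varrho(t_0,e)|\leq C_j\delta^{1-2j}\eps^{1-j}$. Hence
$|S^{(k)}(t_0)|\leq C(\delta^2\eps)^{-k}$, and the vanishing moments of $\psi$ yield
\[
  |\mathcal T\ind_V(\theta,t)|\leq C(N\delta^2\eps)^{-k}\leq CN^{-d},
  \qquad t_-+2\delta\leq t\leq t_+-2\delta.
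\]
The rest of the support of $\mathcal T\ind_V(\theta,\cdot)$ has measure $O(\delta)$, so
\[
  \|\mathcal T\ind_V(\theta,\cdot)\|_1^2
  \leq C\delta\|\mathcal T\ind_V(\theta,\cdot)\|_2^2+CN^{-2d}.
\]
Finally, $\|\ind_V(\cdot+y)-\ind_V\|_2^2\leq C|y|$ because $V$ is a convex subset of
$W$. Averaging over $|y|\leq1/N$ shows that the right side of \eqref{eq:radon} is
$O(N^{-d})$ for $f=\ind_V$. So $\ind_V$ contributes $O(\delta N^{-d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
The windows are admissible by Lemmas~\ref{lem:sobolev} and~\ref{lem:convex}. Apply
Proposition~\ref{prop:admissible} to $\sigma^\perp$ and $h_a-g$, with $g$ in a countable
$L^2$-dense subset of $C_c^\infty$. This gives \eqref{eq:approx} off one null set. Part
(iii) of Theorem~\ref{thm:A} follows from the same proposition for $\sigma^\Pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scattering}]
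By Theorem~\ref{thm:B}(i), $Z_R(\xi;\ind_W)\dto\CN(0,s(\xi)\lambda_d(W))$ for almost
every $\xi$. The centering term has squared modulus $\rho^2Q_R^{\delta_0}(\xi;\ind_W)$,
which tends to zero almost everywhere by Proposition~\ref{prop:admissible}.

For $h\in C_c^\infty$, the second moment of $R^{-d}M(h(\cdot/R))$ tends to
$|\hat h(0)|^2\sigma(\{0\})$, which vanishes by ergodicity. Since
$\E|R^{-d}M(h(\cdot/R))|\leq2\rho\|h\|_1$ for every window, approximating $\ind_W$ in
$L^1$ gives $R^{-d}\omega(RW)\to\rho\lambda_d(W)$ in probability. Slutsky's theorem
completes the proof.
\end{proof}

\subsection{Optimality of the exponents}

In the following example, a rough window diffracts a spectral singularity at the
origin to the frequency $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Let $Y$ be the centered real stationary Gaussian field with spectral measure
\[
  d\nu(u)=|u|^{-d}(\log|u|)^{-2}\ind_{B_{1/2}}(u)\,du,
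\]
so that $\nu(B_r)=c/\log(1/r)$ for $r\leq1/2$. Let $\omega$ be the Cox process directed
by $(1+Y)^2\lambda_d$. Since $Y$ is a moving average of white noise, $\omega$ is a factor
of the product of a white noise and a Poisson process on $\bR^d\times\bR_+$. It is
therefore CPE and mixing, and hence essentially free (see Section~\ref{sec:zero}).

Put $Z'_R:=\E[Z_R(\xi;h)\mid Y]$. Then $\E|Z_R-Z_R'|^2=\rho\|h\|_2^2$. The variable $Z'_R$
lies in the sum of the first two Wiener chaoses, so
$\E|Z_R'|^4\leq C(\E|Z'_R|^2)^2$. Its first-chaos component has second moment
$4Q_R^\nu(\xi;h)$. By the Paley--Zygmund inequality, tightness fails as soon as
$\limsup_RQ_R^\nu(\xi;h)=\infty$. We will use the bound
\begin{equation}\label{eq:lower}
  Q_R^\nu(\xi;h)\geq\frac{cR^d}{\log(2R)}\inf_{B_{1/2}(-R\xi)}|\hat h|^2.
\end{equation}

Choose $\psi\in C_c^\infty$ with $\hat\psi\geq\ind_{B_1}$. For positive measures $m_j$
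specified below, define $h$ by
\[
  \hat h:=\sum_{j\geq1}j\,2^{-jd/2}\,\hat\psi*m_j.
\]
Each term of $h$ is supported in the support of $\psi$.

Given $\xi\neq0$, first take $m_j=\delta_{-2^j\xi}$. The $j$th term has $H^\alpha$-norm
$O(j2^{j(\alpha-d/2)})$, so $h\in H_c^\alpha$ for all $\alpha<d/2$. At $R=2^j$,
\eqref{eq:lower} gives $Q_R^\nu(\xi;h)\geq cj$.

Next take $m_j$ to be surface measure on $\{|u|=2^j\}$, or counting measure if $d=1$.
Then $\hat\psi*m_j(u)=O_A((1+||u|-2^j|)^{-A})$ for every $A$, and
$\hat\psi*m_j\geq c$ within distance $1/2$ of the sphere. The $j$th term has
$H^\alpha$-norm $O(j2^{j(\alpha-1/2)})$, so $h\in H^\alpha_c$ for all $\alpha<1/2$. For
every $\xi\neq0$ and large $j$, the choice $R=2^j/|\xi|$ gives
$Q_R^\nu(\xi;h)\geq c_\xi j$.
\end{proof}

\section{Two zero-entropy actions}\label{sec:zero}

A nontrivial mixing action is essentially free. Indeed, its stabilizer is almost surely
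constant by ergodicity, and a nonzero period would contradict mixing along its
multiples. So freeness will need no further comment.

\subsection{From observables to random measures}

Fix a countable $L^2$-dense set $\mathcal H\subset C_c^\infty$. The next lemma uses the
Fej\'er--Lebesgue approximation idea of \cite{CC13}.

\begin{lemma}\label{lem:transfer}
Let $\gamma\in\{0,1\}$, let $\mathcal D\subset L^2(X)$ be dense, and let $R\to\infty$
through a fixed unbounded set. Suppose that for each $F\in\mathcal D$ and
$h\in\mathcal H$,
\begin{equation}\label{eq:transfer}
  \E e^{i\Re Z_R^F(\xi;h)}\to e^{-\gamma s_F(\xi)\|h\|_2^2/4}
  \qquad\text{for almost every }\xi.
\end{equation}
Then every random measure on $X$ satisfies
$Z_R(\xi;h)\dto\CN(0,\gamma s(\xi)\|h\|_2^2)$ along this set, for almost every $\xi$ and
all $h\in C_c^\infty$.
\end{lemma}

\begin{proof}
Fix an open ball $B$ and $\varphi\in\mathcal S$ with $\hat\varphi=1$ on $B$. Put
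$F:=M(\varphi)$. The field of $F$ is $f\mapsto M(f*\varphi)$, so its difference from $M$
has spectrum $|1-\hat\varphi|^2\sigma$. Hence $s_F=s$ almost everywhere on $B$, and
$\|Z_R-Z_R^F\|_2\to0$ on $B$ by Lemma~\ref{lem:lebesgue}.

Choose $F_j\in\mathcal D$ with $\sum_j\|F-F_j\|_2^2<\infty$. Then $\sum_js_{F-F_j}$ is
integrable, so $s_{F-F_j}\to0$ almost everywhere. At a common Lebesgue point of all the
spectra involved,
\[
  \lim_R\|Z_R^F(\xi;h)-Z_R^{F_j}(\xi;h)\|_2^2=s_{F-F_j}(\xi)\|h\|_2^2.
\]
The triangle inequality then gives $|s_F^{1/2}-s_{F_j}^{1/2}|\leq s_{F-F_j}^{1/2}$ there.
Thus \eqref{eq:transfer} holds for $F$. By Lemma~\ref{lem:lebesgue} it extends, off one
null set, from $\mathcal H$ to all of $C_c^\infty$. Applying it to the complex multiples of
$h$ proves the lemma on $B$, and $B$ was arbitrary.
\end{proof}

\subsection{A Gaussian action}

As in Newton and Parry \cite{NP66}, we use the even factor of a Gaussian system with
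singular spectral measure. We need the following consequence of the fourth moment
theorems \cite{NP05,PT05}. Let $I_n$ denote the multiple Wiener integral over a real
Hilbert space $\mathfrak H$. Let $S_R=\sum_{n=2}^mI_n(f_{n,R})$ with symmetric kernels, and
suppose that $\E S_R^2\to v$. If all contractions $f_{n,R}\otimes_pf_{n,R}$,
$1\leq p<n$, tend to zero in norm, then $S_R\dto N(0,v)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
The Riesz product $\prod_{n\geq1}(1+n^{-1/2}\cos2\pi4^nx)$ is a singular periodic measure,
because $\sum1/n=\infty$ \cite[Chapter~V, \S7]{Zyg59}. Its Fourier coefficients satisfy
\[
  \sum_kc_k^4=\prod_n\Bigl(1+\frac1{8n^2}\Bigr)<\infty,\qquad
  \sum_{|k|\leq4^N}|c_k|\leq\prod_{n\leq N}(1+n^{-1/2})\leq e^{2\sqrt N}.
\]
Multiply it by an even nonnegative $b\in C_c^\infty(\bR)$ to obtain a probability
measure, whose Fourier transform is $\sum_kc_k\hat b(\cdot-k)$. Let $\kappa$ be the
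$d$-fold product of this measure. It is symmetric and singular, and
\begin{equation}\label{eq:riesz}
  \hat\kappa\in L^4(\bR^d),\qquad\int_{B_R}|\hat\kappa|=o(R^{d/2}).
\end{equation}

Let $Y$ be the centered real Gaussian field with covariance $\hat\kappa$. This covariance
is uniformly continuous and lies in $L^4$, so it vanishes at infinity. The Gaussian
action is therefore mixing of all orders, as one sees by testing on exponentials. Since
$\kappa$ is singular, the remark after Theorem~\ref{thm:rsk} shows that each $Y_t$ is
$\Pi$-measurable. So the entropy is zero.

Let $X_1$ be the factor of events invariant under $Y\mapsto-Y$. Then $L^2_0(X_1)$ is the
sum of the chaoses of even order $n\geq2$, whose spectral types are $\kappa^{*n}$. These
are absolutely continuous, because $\hat\kappa^2\in L^2$.

Let $\mathfrak H$ be the closed real span of the $Y_t$. Let $\mathcal D$ be the complex
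span of the constants and the variables $I_n(e^{\otimes n})$, where $n\geq2$ is even and
$e$ is a finite real combination of the $Y_t$. By polarization, $\mathcal D$ is dense in
$L^2(X_1)$. Fix $F\in\mathcal D$, $h\in C_c^\infty$ and a Lebesgue point $\xi\neq0$ of
$\sigma_F$. By Lemma~\ref{lem:phase}, the variance of $\Re Z_R^F(\xi;h)$ tends to
$s_F(\xi)\|h\|_2^2/2$. In particular its chaos kernels $f_{n,R}$ are bounded in norm.

Each $f_{n,R}$ is a sum of a fixed number of tensors
$R^{-d/2}\int w_R(t)(\tau_te)^{\otimes n}\,dt$, with $w_R$ uniformly bounded and supported
in $B_{CR}$. For $p\geq1$ define
\[
  J_p:L^2(B_{CR})\to\mathfrak H^{\otimes p},\qquad
  J_pg:=\int g(t)(\tau_te)^{\otimes p}\,dt.
\]
The operator $J_p^*J_p$ has kernel $\langle\tau_{t-t'}e,e\rangle^p$. Schur's test and
\eqref{eq:riesz} give $\|J_p\|^2=o(R^{d/2})$. As an operator from
$\mathfrak H^{\otimes p}$ to $\mathfrak H^{\otimes(n-p)}$, the tensor above is
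$R^{-d/2}J_{n-p}w_RJ_p^*$. Hence, for $1\leq p<n$, the operator $A$ defined by $f_{n,R}$
has norm $o(1)$, and
\[
  \|f_{n,R}\otimes_pf_{n,R}\|=\|AA^*\|_{\mathrm{HS}}\leq\|A\|\,\|f_{n,R}\|\to0.
\]
This proves \eqref{eq:transfer} with $\gamma=1$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{Random periodization}

Let $\Omega$ be the space of subsets of $\bR^d$ whose distinct points are at distance at
least $1$, with the action $t.\omega=\omega-t$. It is compact in the vague topology. Let
$\mathcal L$ consist of the polynomials over $\mathbb Q[i]$ in the functions $\omega(f)$,
where $f$ runs through a countable dense family of real functions in $C_c(\bR^d)$. Then
$\mathcal L$ is countable and dense in $C(\Omega)$, and each of its elements depends only
on a bounded region.

Let $\mathcal M$ be the set of invariant probability measures on $\Omega$. We write
$\sigma_F^\eta$ for the spectral measure of $F$ under $\eta\in\mathcal M$. Say that
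$\eta_n\to\eta$ \emph{strongly} if, for all $r\geq1$ and $F,F_1,\dots,F_r\in\mathcal L$,
\begin{equation}\label{eq:strong}
  \sup_{t_1,\dots,t_r}\Bigl|\E_{\eta_n}\prod_i\tau_{t_i}F_i
    -\E_\eta\prod_i\tau_{t_i}F_i\Bigr|\to0,\qquad
  \|\sigma_F^{\eta_n}-\sigma_F^\eta\|\to0.
\end{equation}
The first condition is modeled on Tikhonov's metric for mixing transformations
\cite{Tik07}. These countably many pseudometrics define a complete metric on
$\mathcal M$. Indeed, a Cauchy sequence converges weakly, and its weak limit identifies the
limits of the correlation functions and of the spectral measures.

Let $\mathcal M_0\subset\mathcal M$ consist of the finitely dependent processes: those for
which restrictions to sets more than some fixed distance apart are independent. Let
$\mathcal P$ be the strong closure of $\mathcal M_0$. By \eqref{eq:strong} and the density
of $\mathcal L$, every element of $\mathcal P$ is mixing of all orders and has absolutely
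continuous spectrum on $L^2_0$.

In checking \eqref{eq:strong} we may pass to an extension and replace the observables by
uniformly bounded ones that agree with them outside a set of probability $o(1)$. For
correlations this follows from a union bound, and for spectral measures from
\eqref{eq:tv}.

\begin{lemma}[Periodization]\label{lem:periodize}
Every $\eta\in\mathcal M_0$ is the strong limit, as $T\to\infty$, of measures
$\nu_T\in\mathcal M$ with the following property. For each $T$, $F\in\mathcal L$,
$h\in C_c^\infty$ and $\xi\neq0$, one has $Z_R^F(\xi;h)\to0$ $\nu_T$-almost surely as
$R\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega$ have law $\eta$. Independently, let $q_1,\dots,q_d$ be independent and uniform
on $[T,2T]$. Put $\Lambda_q:=\prod_jq_j\bZ$ and $P_q:=\prod_j[0,q_j)$, and, given
$(\omega,q)$, let $y$ be uniform on $P_q$. Keep the points of $\omega\cap P_q$ at distance at
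least $1$ from $\partial P_q$, and extend them periodically to $\widetilde\omega\in\Omega$.
Let $\nu_T$ be the law of $y.\widetilde\omega$. Translations act on the triples
$(q,\omega,y)$ by $y\mapsto[y+t]$, where $[\,\cdot\,]$ is reduction modulo $\Lambda_q$ into
$P_q$. Thus $\nu_T$ is invariant.

Expanding the bounded periodic function $t\mapsto F(t.\widetilde\omega)$ in a Fourier series
gives
\[
  |Z_R^F(\xi;h)|\leq CR^{d/2}\sum_{u\in\Lambda_q^*}|\hat h(R(u-\xi))|,
\]
where $\Lambda_q^*$ is the dual lattice. This tends to zero if $\xi\notin\Lambda_q^*$, which
holds almost surely.

We now verify \eqref{eq:strong}. We may replace $F(y.\widetilde\omega)$ by
$F^\sharp:=F(y.\omega)$, since the two agree unless $y$ is within a bounded distance of
$\partial P_q$. Note that $\tau_tF^\sharp=F([y+t].\omega)$.

\emph{Correlations.} Choose $\ell$ so that, under $\eta$, the variables $\tau_tF_i$ with $t$
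in one set are independent of those with $t$ in another whenever the sets are more than
$\ell$ apart. We claim that, for $T\geq2\ell$ and every $t\in\bR^d$,
\begin{equation}\label{eq:avoid}
  \mathbb P\bigl(\operatorname{dist}(t,\Lambda_q\setminus\{0\})\leq\ell\bigr)
  \leq6d\ell/T.
\end{equation}
On this event some coordinate $t^{(j)}$ satisfies $\bigl||t^{(j)}|-nq_j\bigr|\leq\ell$ with
$n\geq1$. For given $j$ and $n$ this has probability at most $2\ell/(nT)$. It is possible only
if $nT-\ell\leq|t^{(j)}|\leq2nT+\ell$. The possible $n$ thus lie in an interval $[n_0,3n_0]$,
on which $\sum1/n\leq3$. This proves \eqref{eq:avoid}.

Fix $t_1,\dots,t_r$ and put $t_i':=[y+t_i]$. Outside an event of probability $O(1/T)$,
uniformly in the $t_i$, no $t'_i$ is within $\ell$ of $\partial P_q$ and no $t_i-t_j$ is within
$\ell$ of $\Lambda_q\setminus\{0\}$. Then $|t_i-t_j|\leq\ell$ implies $t_i'-t_j'=t_i-t_j$, while
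$|t_i-t_j|>\ell$ implies $|t_i'-t_j'|>\ell$. Join two points when their distance is at most
$\ell$. We have shown that each connected component is translated rigidly and that distinct
components remain more than $\ell$ apart. By stationarity and finite dependence, the
conditional expectation of $\prod_i\tau_{t_i}F_i^\sharp$ given such $(q,y)$ is exactly
$\E_\eta\prod_i\tau_{t_i}F_i$.

\emph{Spectral measures.} Subtract a constant so that $\E_\eta F=0$, and let $s_F$ be the
continuous density of $\sigma_F^\eta$. The covariance of $F$ has compact support. Hence
\[
  f_q(u):=\frac1{\lambda_d(P_q)}\E_\eta\Bigl|\int_{P_q}\chi_u(t)\,\tau_tF\,dt\Bigr|^2
  =\int\prod_j\Bigl(1-\frac{|t^{(j)}|}{q_j}\Bigr)_+\chi_u(t)\Cov_\eta(\tau_tF,F)\,dt
\]
tends to $s_F(u)$ as $T\to\infty$, uniformly in $u$ and $q$. Fourier expansion in $y$ gives
\[
  \sigma_{F^\sharp}=\E_q\sum_{u\in\Lambda_q^*}\frac{f_q(u)}{q_1\cdots q_d}\,\delta_u.
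\]
Off the coordinate hyperplanes, substitute $u_j=n_j/q_j$ with $n_j\in\bZ\setminus\{0\}$, so
that $dq_j/q_j=du_j/|u_j|$. There $\sigma_{F^\sharp}$ has density
\[
  \prod_j\frac1{T|u_j|}\ \sum_{n:\ n_j/u_j\in[T,2T]\ \forall j}f_{(n_j/u_j)_j}(u).
\]
The sum has $\prod_j(T|u_j|+O(1))$ terms, so this density tends pointwise to $s_F(u)$. The
total mass of $\sigma_{F^\sharp}$ is $\E_\eta|F|^2=\int s_F$. Scheff\'e's argument now gives
$\|\sigma_{F^\sharp}-\sigma_F^\eta\|\to0$.
\end{proof}

We restore finite dependence by using independent copies on very large cells.

\begin{lemma}[Patching]\label{lem:patch}
To each $\nu\in\mathcal M$ and $L\geq1$ one can assign $\nu^L\in\mathcal M_0$ so that
$\nu^L\to\nu$ weakly as $L\to\infty$. Moreover, if $\nu_n\to\eta\in\mathcal M_0$ strongly and
$L_n\to\infty$, then $\nu_n^{L_n}\to\eta$ strongly.
\end{lemma}

\begin{proof}
Take a Poisson process of intensity $L^{-d}$ whose points $z$ carry independent marks
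$\omega_z$ of law $\nu$. Let $C_z$ be the intersection of $B_{L^2}(z)$ with the open Voronoi
cell of $z$. Let $\nu^L$ be the law of
\[
  \omega^L:=\bigcup_z\{x\in z+\omega_z:B_1(x)\subset C_z\}\in\Omega.
\]
Whether $x\in\omega^L$ depends only on the marked Poisson points within $L^2+1$ of $x$. So
$\nu^L\in\mathcal M_0$.

Let $z_0$ be the Poisson point nearest to the origin, and put
$F^\flat:=F(z_0+\omega_{z_0})$. By scaling, any fixed ball lies in $C_{z_0}$ with probability
tending to $1$. Hence $F(\omega^L)=F^\flat$ outside a set of probability $o(1)$, uniformly in
$\nu$. Since $\E F^\flat=\E_\nu F$, the weak convergence follows.

Given the Poisson points, the expectation of $\prod_i\tau_{t_i}F_i^\flat$ is the product over
the Voronoi cells $V$ of $\E_\nu\prod_{i:\,t_i\in V}\tau_{t_i}F_i$. For $\nu=\nu_n$, replacing
$\nu_n$ by $\eta$ changes this by $o(1)$, uniformly in the $t_i$. Let $\ell$ be as in the
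previous proof. Outside an event of probability $o(1)$, again uniformly, each
$B_{\ell+1}(t_i)$ lies in a single cell. Finite dependence then makes the product equal to
$\E_\eta\prod_i\tau_{t_i}F_i$.

Finally, $\Cov(\tau_tF^\flat,F^\flat)=p(t/L)\Cov_\nu(\tau_tF,F)$, where $p(t)$ is the
probability that $0$ and $t$ share a Voronoi cell at intensity $1$. The function $p$ is
continuous and positive definite, with $p(0)=1$. So $\sigma_{F^\flat}=\sigma_F^\nu*\pi_L$ for
probability measures $\pi_L$ tending weakly to $\delta_0$, and
\[
  \|\sigma_{F^\flat}-\sigma_F^\eta\|
  \leq\|\sigma_F^\nu-\sigma_F^\eta\|+\|\sigma_F^\eta*\pi_L-\sigma_F^\eta\|.
\]
The last term tends to zero because $\sigma_F^\eta\ll\lambda_d$.
\end{proof}

\subsection{Failure of the Fourier limit}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Enumerate $\mathcal L\times\mathcal H$ as $(F_j,h_j)_{j\geq1}$. For $\gamma\in\{0,1\}$ put
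\[
  \Delta^\gamma_{n,R}(\eta):=\sum_{j\leq n}\int_{B_n}
  \Bigl|\E_\eta e^{i\Re Z_R^{F_j}(\xi;h_j)}
   -e^{-\gamma s^\eta_{F_j}(\xi)\|h_j\|_2^2/4}\Bigr|\,d\xi.
\]
This function is strongly continuous on $\mathcal P$. For $\gamma=0$ it is weakly continuous on
all of $\mathcal M$. Hence the sets
\[
  O_n^\gamma:=\{\eta\in\mathcal P:\Delta^\gamma_{n,R}(\eta)<2^{-n}\text{ for some }R>n\}
\]
are open. We show that they are dense.

Let $\eta\in\mathcal M_0$. By finite dependence, the cumulant of order $k\geq3$ of
$\Re Z_R^{F_j}(\xi;h_j)$ is $O(R^{d-kd/2})$. Its variance converges for $\xi\neq0$ by
Lemma~\ref{lem:phase}. Therefore $\Delta^1_{n,R}(\eta)\to0$, and
$\mathcal M_0\subset O^1_n$.

For the same $\eta$, take $\nu_T$ from Lemma~\ref{lem:periodize}. For each $T$, bounded
convergence gives some $R>n$ with $\Delta^0_{n,R}(\nu_T)<2^{-n}$. By weak continuity and
Lemma~\ref{lem:patch}, there is $L(T)\geq T$ with $\nu_T^{L(T)}\in O_n^0$. These measures tend
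strongly to $\eta$ as $T\to\infty$. So $O^0_n$ is dense as well.

The set $\mathcal P\setminus\{\delta_\emptyset\}$ is open, and it contains a Mat\'ern hard-core
process. By Baire's theorem it contains some $\eta\in\bigcap_n(O_n^0\cap O_n^1)$. Put
$X_2:=(\Omega,\eta)$. This action is nontrivial and mixing of all orders, and it has absolutely
continuous spectrum on $L^2_0$. Choose $R_n,R_n'>n$ with $\Delta^0_{n,R_n}(\eta)<2^{-n}$ and
$\Delta^1_{n,R'_n}(\eta)<2^{-n}$. These bounds are summable. Hence \eqref{eq:transfer} holds for
$\mathcal D=\mathcal L$, with $\gamma=0$ along $R_n$ and with $\gamma=1$ along $R_n'$.
Lemma~\ref{lem:transfer} gives both limits for every random measure on $X_2$.

It remains to show that the entropy is zero. Let $F$ be bounded and real with
$\E[F\mid\Pi]=0$. The random measure $(\|F\|_\infty+\tau_tF)\,dt$ has $\sigma^\Pi=0$, so it
satisfies the Fourier CLT almost everywhere by Corollary~\ref{cor:ergodic}. Its limit along
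$R_n$ is zero, which forces $s_F=0$ almost everywhere. Since $\sigma_F\ll\lambda_d$, we get
$F=0$. Thus $\Pi=\mathcal F$.
\end{proof}

\end{document}
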